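\documentclass[a4paper,10pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\GPT}{\ensuremath{\mathrm{GPT}}}
\newcommand{\PSPACE}{\ensuremath{\mathrm{PSPACE}}}
\newcommand{\EXPTIME}{\ensuremath{\mathrm{EXPTIME}}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\AX}{\mathrm{AX}}
\newcommand{\EU}{\mathbf{EU}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\test}[2]{\langle #1;\,#2\rangle}
\DeclareMathOperator{\Part}{Part}
\DeclareMathOperator{\dAbs}{dAbs}
\DeclareMathOperator{\pad}{pad}
\DeclareMathOperator{\pr}{par}
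\DeclareMathOperator{\pre}{pre}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Eq}{Eq}

\begin{document}

\title{\Large\bf The Exact Scope of the Generalized Paige-Tarjan Algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The generalized Paige-Tarjan algorithm (\GPT) of Ranzato and Tapparo refines an abstract model with respect to a set $F$ of operators, working inside an abstraction $\cA$ of the lattice of abstract domains. Its correctness theorem assumes one of two completeness conditions on $\cA$ and $F$. We replace them by a necessary and sufficient condition, and we then determine for which operators this condition can be met. Operators are classified by the Boolean functions that compute their coordinates, and every class described in this way falls under one of two cases. In the first, \GPT{} is correct and polynomial on a level of one of two hierarchies of abstractions, which start with partitions and with disjunctive domains; we identify exactly the levels that work. In the second, every abstraction that contains the partitions and makes \GPT{} correct on the class has exponential height. For finitely generated classes in the second case, the coarsest strongly preserving equivalence is \PSPACE-complete or \EXPTIME-complete, according to an explicit criterion. Thus, unless $\mathrm{P}=\PSPACE$, \GPT{} solves every tractable case.
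\end{abstract}

\section{Introduction}

\paragraph*{Motivations.}
Bisimilarity is the state equivalence induced by Hennessy-Milner logic, and it is computed by the algorithm of Paige and Tarjan~\cite{pt87}. Ranzato and Tapparo~\cite{rt08} used abstract interpretation to extend this algorithm to other languages and other kinds of models. Their scheme \GPT{} yields algorithms for bisimulation, stuttering and simulation equivalence. Its correctness is proved under sufficient conditions, and it is applied to two kinds of models, partitions and disjunctive domains; the search for further ones is proposed in~\cite[Section~7]{rt08}. We ask when \GPT{} is correct, which other models are useful, and whether a language that escapes \GPT{} can be handled efficiently in some other way.

\paragraph*{The GPT Algorithm.}
An abstract domain on a state space $\Sigma$ is an intersection-closed family of subsets of $\Sigma$. Given operators $F$ on $\wp(\Sigma)$, the forward complete shell $\sS_F(A)$ is the least $F$-closed domain that contains $A$. It consists of the properties expressible from $A$ by conjunction and $F$, and it may be exponentially large. \GPT{} therefore works within a restricted collection $\cA$ of domains. Writing $\rho(\cG)$ for the least member of $\cA$ that contains the family $\cG$, it reads as follows.
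\begin{center}
{\small
$\begin{array}{|l|}
\hline\\[-9pt]
~\textbf{input}\!:\ A\in\cA;\\
~\textbf{while } f(\vec S)\notin A \text{ for some } f\in F \text{ and some tuple } \vec S \text{ of members of } A \textbf{ do}~\\
\qquad \textbf{choose } \text{such } f \text{ and } \vec S;\quad A:=\rho(A\cup\{f(\vec S)\});\\
~\textbf{output}\!:\ A;\hfill \GPT^{\cA}_F~\\[1pt]
\hline
\end{array}$}
\end{center}
We call \GPT{} \emph{exact} on $A$ if it returns $\rho(\sS_F(A))$. The main theorem of~\cite{rt08}, Theorem~4.4 in the arXiv version, states that \GPT{} terminates and is exact if $\cA$ has no infinite chain of strict refinements and one of the following holds:
\begin{itemize}
\item[(i)] $\rho(F(\rho(X)))=\rho(F(X))$ for every domain $X$ (backward completeness);
\item[(ii)] $\sS_F(A)\in\cA$ for every $A\in\cA$ (forward completeness for the shell).
\end{itemize}

\paragraph*{Classes of Operators.}
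The \emph{coordinate} of an operator $f$ at a state $s$ is the Boolean function that computes the bit $[s\in f(Z_1,\dots,Z_r)]$ from the bits $[t\in Z_i]$. For instance, the coordinates of $\EX$ are disjunctions and those of $\AX$ are conjunctions. A \emph{type} is a set of Boolean functions closed under substitution of variables and constants, and a \emph{signature} $\Gamma$ is a set of types. A \emph{$\Gamma$-operator} has all its coordinates in a single type of $\Gamma$. The signature thus fixes what a state may compute, and the system chooses which states it reads. Every operator on a finite state space belongs to some signature.

The \emph{width} of a type of antitone functions is the supremum of the sizes of their minimal zeros. Let $G(\Gamma)$ be the union of the types of $\Gamma$ that are not antitone. We call $\Gamma$ \emph{tame} if its antitone types have bounded width and
\begin{itemize}
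\item[--] either every function in $G(\Gamma)$ is affine over $\mathbb{F}_2$,
\item[--] or every function in $G(\Gamma)$ is a constant, a disjunction of variables or the negation of one.
\end{itemize}
Otherwise $\Gamma$ is \emph{wild}.

\paragraph*{Main Results.}
We first remove conditions (i) and (ii). A terminating run always returns the least $F$-closed member of $\cA$ containing $A$, and it is exact if and only if $\rho(\sS_F(A))$ is $F$-closed (Theorem~\ref{exact}). This step is elementary. The main work is to decide when the new condition can be met, and the answer is as follows.
\begin{itemize}
\item[(1)] If $\Gamma$ is tame, then \GPT{} is exact and runs in polynomial time on a level of the hierarchy
\[
\Part=\cE_1\ \subseteq\ \cH_1=\dAbs\ \subseteq\ \cE_2\ \subseteq\ \cH_2\ \subseteq\ \cdots,
\]
where $\cE_k$ is defined by equations between conjunctions of at most $k$ states and $\cH_k$ by Horn clauses with at most $k$ premises. For each level we characterize the signatures on which it is exact (Theorem~\ref{levels}).
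\item[(2)] If $\Gamma$ is wild, then \emph{every} abstraction on $n$ states that contains the partitions and is exact for $\Gamma$ has a chain of $2^{\lfloor n/7\rfloor}$ elements (Theorem~\ref{height}).
\item[(3)] For finite $\Gamma$, the equivalence induced by the language is in P if $\Gamma$ is tame. It is \PSPACE-complete if $\Gamma$ is wild and $G(\Gamma)$ contains only conjunctions and constants, and \EXPTIME-complete in all other cases (Theorem~\ref{tri}).
\end{itemize}
In particular, no polynomial-time algorithm delivers the conclusion of the theorem of~\cite{rt08} without hypotheses. Moreover, no polynomial-time test characterizes exactness on individual systems (Corollary~\ref{meta}). Both statements are unconditional.

\section{Background}

\subsection{Abstract Domains and Shells}

A \emph{domain} on $\Sigma$ is a family $X\subseteq\wp(\Sigma)$ closed under arbitrary intersections, so that $\Sigma\in X$. It is \emph{strict} if $\varnothing\in X$. We compare domains by inclusion, which is the reverse of the order $\sqsubseteq$ of~\cite{rt08}. The least member of $X$ containing $Y$ is $\mu_X(Y)$, or $\mu Y$ when $X$ is understood. The partition $\pr(X)$ identifies the states that no member of $X$ separates, and $\pad(P)$ is the domain of all unions of blocks of a partition $P$. We write $F(X)$ for the set of values of operators of $F$ on tuples from $X$, and call $X$ \emph{$F$-closed} if $F(X)\subseteq X$.

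For finite $\Sigma$, the shell $\sS_F(\pad(P))$ consists of the sets definable from unions of blocks of $P$ by conjunction and $F$. Hence $\pr(\sS_F(\pad(P)))$ is the coarsest partition that strongly preserves this language~\cite{rt07}.

An \emph{abstraction} is a collection $\cA$ of domains that contains $\wp(\Sigma)$ and is closed under intersections. This is the same as a Galois insertion into the lattice of domains, with $\rho=\gamma\circ\alpha$. Examples are $\Part$, the domains $\pad(P)$, and $\dAbs$, the domains closed under arbitrary unions. If $\Part\subseteq\cA$, then $X\subseteq\rho(X)\subseteq\pad(\pr(X))$ and therefore
\begin{equation}\label{samepar}
\pr(\rho(X))=\pr(X).
\end{equation}
An exact run of \GPT{} on such an abstraction thus yields the coarsest strongly preserving partition.

\subsection{Gates and Signatures}

A \emph{gate} is a Boolean function of finitely many variables. We identify an input with the set of its true variables. A \emph{minor} of a gate is obtained by replacing variables by variables or constants. A \emph{type} is a set of gates that is closed under minors and contains both constants. A \emph{signed disjunction} is a constant, a disjunction of variables or the negation of such a disjunction. A type is called affine or antitone when all its gates are. A \emph{minimal zero} of an antitone gate is an inclusion-minimal input with value $0$.

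A signature $\Gamma$ is a nonempty set of types. It is \emph{finite} if it has finitely many types, each generated by finitely many gates; its widths are then bounded. A \emph{$\Gamma$-system} is a finite set $\Sigma$ with a finite set $F$ of $\Gamma$-operators of arbitrary arities. Constant operators belong to every type. We say that $\cA$ is \emph{exact for $\Gamma$} if \GPT{} is exact on all $\Gamma$-systems and all inputs in $\cA$.

We describe a unary operator $f$ by assignments: $v:=g(u,t)$ means that $[v\in f(Z)]=g([u\in Z],[t\in Z])$. To \emph{copy} $v$ is to set $v:=v$.

\begin{lemma}\label{minors}
Let $T$ be a type.
\begin{itemize}
\item[{\rm (1)}] If $T$ is not antitone, it contains the gate $x$. If it has a non-monotone gate, it contains $\neg x$.
\item[{\rm (2)}] If $T$ has a monotone gate that is neither a constant nor a conjunction, it contains $x\vee y$.
\item[{\rm (3)}] If $T$ is antitone of width at least $j\geq1$, it contains $\neg(x_1\wedge\dots\wedge x_j)$.
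\item[{\rm (4)}] If $T$ is not affine, there are $g,h\in T$ with $g\oplus h=u\wedge\neg t$.
\item[{\rm (5)}] If $T$ has a gate that is not a signed disjunction, there are $g,h\in T$ such that $g\wedge\neg h$ is either $w\wedge u\wedge\neg t$ or $w\wedge(u\oplus t)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Restrict a gate to an edge of the cube on which it increases, respectively decreases.

(2) The gate has two distinct minimal true inputs $B,C$. Substitute $1$ on $B\cap C$, $x$ on $B\smallsetminus C$, $y$ on $C\smallsetminus B$ and $0$ elsewhere.

(3) Take a minimal zero of size at least $j$. Substitute $0$ outside it, and $1$ for all but $j$ of its variables.

(4) In the multilinear polynomial of a non-affine gate, take an inclusion-minimal monomial of degree at least two. Substitute $0$ outside it, and $1$ for all but two of its variables. The result has degree two, so up to negation and renaming it is $u\wedge t$, $u\vee t$ or $u\wedge\neg t$. Use, respectively, the pair $(u\wedge t,\,u)$, $(u\vee t,\,t)$ or $(u\wedge\neg t,\,0)$, negating both entries if needed. In each pair the second gate is a minor of the first.

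(5) Let $e$ be the gate or its negation, chosen so that $e(\varnothing)=0$. If $e(B\cup C)=e(B)\vee e(C)$ for all disjoint $B,C$, then $e$ is a possibly empty disjunction. So this equality fails for some disjoint $B,C$. Substituting $x$ on $B$, $y$ on $C$ and $0$ elsewhere gives, up to renaming, $x\wedge y$, $x\wedge\neg y$ or $x\oplus y$. Hence $T$ contains a gate in the first row of the following table, and the pair below it consists of minors of that gate.
\[
\begin{array}{c|c|c|c|c|c|c}
 & x\wedge y & \neg(x\wedge y) & x\wedge\neg y & \neg(x\wedge\neg y) & x\oplus y & \neg(x\oplus y)\\ \hline
g & w\wedge u & \neg t & u\wedge\neg t & w & u\oplus t & w\\
h & t & \neg(w\wedge u) & \neg w & \neg(u\wedge\neg t) & \neg w & \neg(u\oplus t)
\end{array}
\]
The first four columns give $w\wedge u\wedge\neg t$ and the last two give $w\wedge(u\oplus t)$.
\end{proof}

Suppose that $\Sigma$ is finite and $F$ includes a propositional connective that is neither a constant nor a conjunction. By (1) and (2), every strict $F$-closed domain is then closed under unions, so condition (ii) holds for $\dAbs$. The question of exactness therefore arises for languages whose only nonconstant connective is conjunction.

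\section{GPT without Completeness Hypotheses}

In this section $\Sigma$, $\cA$ and $F$ are arbitrary. For $A\in\cA$, let $A^*$ be the intersection of all $F$-closed members of $\cA$ that contain $A$. It is the least such member.

\begin{theorem}\label{exact}
Let $A\in\cA$ and $X=\sS_F(A)$.
\begin{itemize}
\item[{\rm (1)}] Every terminating run of $\GPT^\cA_F$ on $A$ returns $A^*$. All runs terminate if $\cA$ has no infinite increasing chain between $A$ and $A^*$.
\item[{\rm (2)}] $A^*=\rho(X)$ if and only if $\rho(X)$ is $F$-closed.
\item[{\rm (3)}] Each of the conditions {\rm (i)} and {\rm (ii)} implies that $\rho(X)$ is $F$-closed.
\end{itemize}
\end{theorem}
\begin{proof}
(1) If the current domain is contained in $A^*$, then $f(\vec S)\in A^*$, so the next domain is also contained in $A^*$. Each iteration enlarges the domain strictly. The last domain is $F$-closed and contains $A$, so it equals $A^*$.

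(2) Since $A^*$ is an $F$-closed member of $\cA$, we have $\rho(X)\subseteq A^*$. If $\rho(X)$ is $F$-closed, the reverse inclusion holds by minimality. The converse is immediate.

(3) Under (i), $F(\rho(X))\subseteq\rho(F(X))\subseteq\rho(X)$. Under (ii), $\rho(X)=X$.
\end{proof}

The next example shows that the condition in (2) is strictly weaker than the disjunction of (i) and (ii).

\begin{example}
Let $\cA=\dAbs$ and $F=\{\pre,\EU\}$, the existential next and until operators. The domain $\rho(X)$ consists of the unions of members of $X$, so it is closed under $\pre$ whenever $X$ is. It is then closed under $\EU$, because $\EU(S,T)=\bigcup_iT_i$ with $T_0=T$ and $T_{i+1}=S\cap\pre(T_i)$. Thus \GPT{} is exact on every finite transition system and every input.

Now take the transitions $1\to2\to3\to3$, $4\to5\to5$ and $4\to6\to3$, and write $14$ for $\{1,4\}$. For $X=\{\varnothing,14,25,3,\Sigma\}$, every member of $F(X)$ that contains $1$ also contains $4$. However, $\EU(1245,3)=123$ lies in $F(\rho(X))$, so (i) fails. The shell of $\{\varnothing,2,6,26,\Sigma\}\in\dAbs$ contains the sets $\pre(2)=1$ and $6$. It does not contain $16$, since $\Sigma$ and the subsets of $1246$ other than $16$ and $146$ form an $F$-closed domain. So (ii) fails too. \qed
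\end{example}

\section{Two Hierarchies of Abstractions}

From now on $\Sigma$ is finite and $n=|\Sigma|$.

\subsection{Equations and Clauses}

Let $k\geq1$ and let $B,C\subseteq\Sigma$ be nonempty sets of size at most $k$. A set $Z$ satisfies the \emph{$k$-clause} $B\to t$ if $B\subseteq Z$ implies $t\in Z$. It satisfies the \emph{$k$-equation} $B\leftrightarrow C$ if $B\subseteq Z$ is equivalent to $C\subseteq Z$. The clause holds throughout a domain iff $t\in\mu B$, and the equation does iff $\mu B=\mu C$.

The sets that satisfy a given collection of such constraints form a strict domain. Let $\cE_k$ and $\cH_k$ consist of the domains defined by $k$-equations and by $k$-clauses, respectively. Both are abstractions, with $\cE_1=\Part$ and $\cH_1=\dAbs$. An equation is a conjunction of clauses, and $B\to t$ is equivalent to $B\leftrightarrow B\cup\{t\}$. Hence $\cE_k\subseteq\cH_k\subseteq\cE_{k+1}$.

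For $\cA\in\{\cE_k,\cH_k\}$, let $\Th(X)$ be the set of constraints of $\cA$ that hold throughout $X$. Then $\rho(X)$ consists of the sets satisfying $\Th(X)$. We call a type \emph{admissible}
\begin{itemize}
\item[--] for $\cE_k$, if it is affine, or antitone of width less than $k$;
\item[--] for $\cH_k$, if it consists of signed disjunctions, or is antitone of width at most $k$.
\end{itemize}
A signature is tame exactly when all its types are admissible for one common level.

\subsection{Small Refiners}

For a tuple $\vec Y=(Y_1,\dots,Y_r)$ put $|\vec Y|=\sum_i|Y_i|$ and $\mu\vec Y=(\mu Y_1,\dots,\mu Y_r)$. Inclusion of tuples is componentwise. Let $f$ have an antitone type of width at most $j$. If $\mu\vec Y\subseteq\vec Z$ for all $\vec Y\subseteq\vec Z$ with $|\vec Y|\leq j$, then
\begin{equation}\label{anti}
f(\vec Z)=\bigcap\{f(\mu\vec Y)\mid \vec Y\subseteq\vec Z,\ |\vec Y|\leq j\}.
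\end{equation}
Indeed, each set on the right contains $f(\vec Z)$. If $t\notin f(\vec Z)$, then $\vec Z$ contains a minimal zero $\vec Y$ of the coordinate at $t$, and $t\notin f(\vec Y)\supseteq f(\mu\vec Y)$.

Fix $k$ and a strict domain $X$. The \emph{small tuples} of $X$ are $(\Sigma,\dots,\Sigma)$ and the tuples $\mu\vec Y$ with $|\vec Y|\leq k$. They play the role of the block refiners of~\cite{rt08}.

\begin{lemma}\label{small}
Let $\cA\in\{\cE_k,\cH_k\}$, let $X$ be a strict domain, and let $f$ be an $r$-ary operator whose type is admissible for $\cA$. If a constraint of $\cA$ is satisfied by $f(\vec S)$ for all small tuples $\vec S$ of $X$, then it is satisfied by $f(\vec Z)$ for all $\vec Z\in\rho(X)^r$.
\end{lemma}
\begin{proof}
\emph{Antitone types.} Let $j$ be the width. By admissibility, $\Th(X)$ implies every $j$-clause that holds in $X$. Also $\mu\varnothing=\varnothing$. Hence (\ref{anti}) applies to $\vec Z$, and constraints are preserved by intersections.

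\emph{Signed disjunctions, with $\cA=\cH_k$.} The clause mentions at most $k+1$ states. Consider the disjunctions underlying the nonconstant coordinates of $f$ at these states. If all of them are true on $\vec Z$, put $\vec S=(\Sigma,\dots,\Sigma)$. Otherwise at most $k$ are true. Choose one true variable from each of these. The chosen variables form a tuple $\vec Y\subseteq\vec Z$ with $|\vec Y|\leq k$, and $\vec S=\mu\vec Y$ satisfies $\vec Y\subseteq\vec S\subseteq\vec Z$. In both cases the same disjunctions are true on $\vec S$ and on $\vec Z$. Thus $f(\vec S)$ and $f(\vec Z)$ agree on the states of the clause.

\emph{Affine types, with $\cA=\cE_k$.} Let the equation be $B\leftrightarrow C$. The function
\[
q(\vec Z)=[B\subseteq f(\vec Z)]\oplus[C\subseteq f(\vec Z)]
\]
is a polynomial over $\mathbb{F}_2$ of degree at most $k$ in the input bits. So $q(\vec Z)=\sum_{|\vec Y|\leq k}c_{\vec Y}\,[\vec Y\subseteq\vec Z]$ for suitable coefficients. Let $d_{\vec S}$ be the sum of the $c_{\vec Y}$ with $\mu\vec Y=\vec S$. For each tuple $\vec S$ of the form $\mu\vec Y$ with $|\vec Y|\leq k$, we have $0=q(\vec S)=\sum_{\vec S'\subseteq\vec S}d_{\vec S'}$. By induction on inclusion, all the $d_{\vec S}$ vanish.

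Now let $\vec Z\in\rho(X)^r$ and suppose $\mu\vec Y=\mu\vec Y'$ with $|\vec Y|,|\vec Y'|\leq k$. For each $i$, either $Y_i=Y_i'=\varnothing$ or the equation $Y_i\leftrightarrow Y_i'$ is in $\Th(X)$, since $X$ is strict. So $[\vec Y\subseteq\vec Z]$ depends only on $\mu\vec Y$. Grouping the monomials of $q$ accordingly gives $q(\vec Z)=0$.
\end{proof}

\subsection{Tests and Steps}\label{steps}

The lower bounds use constraints of a special form, called \emph{tests}, each with a \emph{guard} $W\subseteq\Sigma$ and a \emph{pair} $(u,t)$ of states. A set $Z$ \emph{fails}
\begin{itemize}
\item[--] $\test{W}{u\leq t}$ if $W\subseteq Z$, $u\in Z$ and $t\notin Z$;
\item[--] $\test{W}{u=t}$ if $W\subseteq Z$ and exactly one of $u,t$ lies in $Z$.
\end{itemize}
Otherwise $Z$ \emph{passes}. The first test is a $(|W|+1)$-clause and the second is a $(|W|+1)$-equation. A test is passed by every set that contains both states of its pair, or neither.

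A \emph{step} from a test $\theta$ to a test $\theta'$ is an operator $f$ such that $f(Z)$ fails $\theta'$ iff $Z$ fails $\theta$. Copying $W$ and setting $u':=g$, $t':=h$, with $g,h$ as in Lemma~\ref{minors}, gives two kinds of steps:
\[
\begin{array}{lll}
\text{(A)} & \text{from }\test{W}{u\leq t}\text{ to }\test{W}{u'=t'}, & \text{by Lemma~\ref{minors}(4);}\\[2pt]
\text{(B)} & \text{from }\test{W\cup\{w\}}{u\bowtie t}\text{ to }\test{W}{u'\leq t'}, & \text{by Lemma~\ref{minors}(5).}
\end{array}
\]
Here $\bowtie$ is $\leq$ or $=$, according to which alternative of Lemma~\ref{minors}(5) holds. The other coordinates of the operator are arbitrary. Copying is available in every type that is not antitone.

\subsection{The Exact Levels}

\begin{theorem}\label{levels}
Let $\cA\in\{\cE_k,\cH_k\}$. Then $\cA$ is exact for $\Gamma$ if and only if every type of $\Gamma$ is admissible for $\cA$. In that case \GPT{} can be implemented with $|F|\,(rn)^{O(k)}$ operator evaluations and elementary operations, where $r\geq1$ bounds the arities.
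\end{theorem}
\begin{proof}
\emph{Sufficiency.} Let $X=\sS_F(A)$. It is strict and $F$-closed, so the values of $F$ on its small tuples satisfy $\Th(X)$. By Lemma~\ref{small}, $\rho(X)$ is $F$-closed, and Theorem~\ref{exact} gives exactness.

\emph{Implementation.} Represent the current domain $A$ by $\Th(A)$, which has $n^{O(k)}$ members. This is a Horn formula, so $\mu_A$ is computed by forward chaining. Evaluate each $f\in F$ on the at most $(rn+1)^k+1$ small tuples of $A$. If every value satisfies $\Th(A)$, then $A=\rho(A)$ is $F$-closed by Lemma~\ref{small}. Otherwise choose a value $Z\notin A$ and delete from $\Th(A)$ the constraints that $Z$ violates. The result is the theory of $\rho(A\cup\{Z\})$. Each iteration deletes a constraint, so there are $n^{O(k)}$ iterations.

\emph{Necessity.} Let $T\in\Gamma$ be inadmissible. We choose a set $\Sigma_0=Y\cup\{t\}$, with $|Y|=k$ for $\cE_k$ and $|Y|=k+1$ for $\cH_k$. We also choose a test $\theta$ that involves all of $\Sigma_0$, and a step $f$ of type $T$ from $\theta$ to a constraint $\theta'$ of $\cA$ with a new pair $(u',t')$. There are three cases.
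\begin{itemize}
\item[--] If $\cA=\cE_k$, and $T$ is not antitone or $k=1$, use step (A) with $|W|=k-1$.
\item[--] If $\cA=\cH_k$ and $T$ is not antitone, use step (B) with $|W|=k-1$.
\item[--] Otherwise $T$ is antitone of width at least $|Y|$, and $k\geq2$ if $\cA=\cE_k$. Let $\theta$ be $Y\to t$ and let $\theta'=\test{\varnothing}{u'\leq t'}$, which is both a $1$-clause and a $2$-equation. By Lemma~\ref{minors}(3) we may set $u':=\neg t$ and $t':=\neg\bigwedge Y$.
\end{itemize}
Let $\Sigma=\Sigma_0\cup\{u',t'\}$, and let $f$ output $0$ on the states of $\Sigma_0$ outside the guard of $\theta'$. Let $F$ consist of $f$ and of one constant operator for each subset of $\Sigma_0$ that passes $\theta$. Put $X=\sS_F(\{\varnothing,\Sigma\})$. The sets that pass both $\theta$ and $\theta'$ form a strict $F$-closed domain, so $\theta'\in\Th(X)$. Since $Y$ fails $\theta$, the set $f(Y)$ fails $\theta'$, and hence $f(Y)\notin\rho(X)$. By Theorem~\ref{exact} it remains to show that $Y\in\rho(X)$.

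For $\cH_k$, every subset of $Y$ of size at most $k$ belongs to $X$, so $Y$ satisfies $\Th(X)$. For $\cE_k$, every subset of $\Sigma_0$ other than $Y$ belongs to $X$. Suppose that $\mu B=\mu C$, where $B\subseteq Y$, $C\not\subseteq Y$ and $|C|\leq k$. Then $B\notin X$, so $B=Y$. Moreover $C\subseteq\mu Y\subseteq\Sigma_0$, so $C\in X$. This gives $Y\subsetneq C$, which contradicts $|C|\leq k$.
\end{proof}

The case $k=1$ settles the two abstractions used in~\cite{rt08}.

\begin{corollary}
$\Part$ is exact for $\Gamma$ iff all gates of $\Gamma$ are affine, and $\dAbs$ is exact for $\Gamma$ iff all gates of $\Gamma$ are signed disjunctions.
\end{corollary}

Lemma~\ref{small} also shows that condition (i), restricted to strict domains, holds whenever the types are admissible. So for an entire signature and a level of the hierarchy, this restriction of (i) is necessary as well as sufficient.

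\section{Wild Signatures}

Suppose that $G(\Gamma)$ contains a non-affine gate and a gate that is not a signed disjunction. We then say that $\Gamma$ \emph{has both steps}, since (A) and (B) are available in types that can copy. A wild signature has both steps or has antitone types of unbounded width. With both steps, we can pass from $\test{W\cup\{w\}}{u\leq t}$ to $\test{W}{u'\leq t'}$ by a step (B), preceded by a step (A) if $\bowtie$ is $=$. We call this a \emph{round}.

\subsection{Compressing a Test}

Repeated rounds turn a clause with any number of premises into the equivalence of two states.

\begin{lemma}\label{compress}
Let $\Gamma$ have both steps, let $(\Sigma_0,F_0)$ be a $\Gamma$-system, and let $\theta_0=\test{W}{u\leq t}$ be a test on $\Sigma_0$. One can build in polynomial time a $\Gamma$-system $(\Sigma,F)$ with two more unary operators and at most $4|W|+2$ new states, among them $s$ and $s'$, with the following properties.
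\begin{itemize}
\item[{\rm (1)}] If $X$ is a strict $F$-closed domain, then $\{Z\cap\Sigma_0\mid Z\in X\}$ is a strict $F_0$-closed domain.
\item[{\rm (2)}] If a member of an $F$-closed domain fails $\theta_0$, then some member separates $s$ from $s'$.
\item[{\rm (3)}] If all members of a strict $F_0$-closed domain $X_0$ pass $\theta_0$, then some strict $F$-closed domain $\widehat X_0$ does not separate $s$ from $s'$.
\end{itemize}
\end{lemma}
\begin{proof}
Empty the guard by $|W|$ rounds and finish with a step (A), using a new pair of states for each step. This gives tests $\theta_0,\theta_1,\dots,\theta_\ell=\test{\varnothing}{s=s'}$ with $\ell\leq2|W|+1$. One new operator performs all the steps (A) at once, and the other performs all the steps (B). Both copy $\Sigma_0$, and each outputs $0$ on the pairs of the other. Extend every $f\in F_0$ by $f(\vec Z)=f(Z_1\cap\Sigma_0,\dots,Z_r\cap\Sigma_0)$.

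Claim (1) is immediate, and (2) follows by applying the steps in order. For (3), put
\[
\widehat X_0=\{Z\subseteq\Sigma\mid Z\cap\Sigma_0\in X_0\text{ and $Z$ passes }\theta_1,\dots,\theta_\ell\}.
\]
This is a strict domain, and its members also pass $\theta_0$. It is closed under the extended operators, whose values contain no new state. A new operator leaves $Z\cap\Sigma_0$ unchanged. For each $i\geq1$ it either outputs $0$ on the pair of $\theta_i$ or is a step from $\theta_{i-1}$ to $\theta_i$. So it also preserves $\widehat X_0$.
\end{proof}

\subsection{Exact Abstractions Have Exponential Height}

The next theorem makes no assumption on how the abstraction is defined or represented.

\begin{theorem}\label{height}
Let $\Gamma$ be wild and $|\Sigma|=n\geq7$. If an abstraction $\cA\supseteq\Part$ on $\Sigma$ is exact for all $\Gamma$-systems on $\Sigma$, then $\cA$ contains a chain of $2^{\lfloor n/7\rfloor}$ elements.
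\end{theorem}
\begin{proof}
Let $m=\lfloor n/7\rfloor$. Fix $V\subseteq\Sigma$ of size $2m$ and a state $t\notin V$. Let $\cB$ be any family of $m$-subsets of $V$, and call the other $m$-subsets of $V$ \emph{excluded}. We construct $\Gamma$-operators $F$, including a constant for each member of $\cB$, and two states $s,s'$ such that:
\begin{itemize}
\item[(a)] the shell of $A=\{\varnothing,\Sigma\}$ does not separate $s$ from $s'$;
\item[(b)] every $F$-closed domain that contains an excluded set separates $s$ from $s'$.
\end{itemize}
Note that each member of $\cB$ satisfies $B\to t$ for all excluded $B$.

Suppose first that $\Gamma$ has antitone types of unbounded width. Choose $s,s'\notin V\cup\{t\}$. For each excluded $B$, let $f_B$ set $s:=\neg\bigwedge B$ and $s':=\neg(t\wedge\bigwedge B)$, and output $0$ elsewhere. The sets that satisfy $\{s\}\leftrightarrow\{s'\}$ and all clauses $B\to t$ with $B$ excluded form a strict $F$-closed domain. This gives (a), and $f_B(B)=\{s'\}$ gives (b).

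Suppose next that $\Gamma$ has both steps. Take $m$ further states $y_1,\dots,y_m$ and let $\theta_0$ be $\{y_1,\dots,y_m\}\to t$. For each excluded $B=\{b_1,\dots,b_m\}$, let $f_B$ set $y_i:=b_i$, copy $t$, and output $0$ elsewhere. Apply Lemma~\ref{compress} to these operators and the constants. At most $(3m+1)+(4m-2)\leq n$ states are used; any remaining states are put in $\Sigma_0$. The subsets of $\Sigma_0$ that satisfy $\theta_0$ and all clauses $B\to t$ with $B$ excluded form a strict $F_0$-closed domain, so part (3) of the lemma gives (a). Since $f_B(B)$ fails $\theta_0$, part (2) gives (b).

By exactness, (\ref{samepar}) and (a), the output $A^*$ does not separate $s$ from $s'$. By (b), it contains no excluded set. As $\cB\subseteq\rho(\cB)\subseteq A^*$, the $m$-subsets of $V$ that lie in $\rho(\cB)$ are exactly the members of $\cB$. Letting $\cB$ grow one set at a time gives a chain in $\cA$ with more than $\binom{2m}{m}\geq2^m$ elements.
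\end{proof}

\subsection{The Complexity of Strong Preservation}

For a finite signature $\Gamma$, let $\Eq(\Gamma)$ be the following problem: given a $\Gamma$-system, a partition $P$ and two states, decide whether the states lie in the same block of $\pr(\sS_F(\pad(P)))$. Each coordinate of an operator is given by a constant, or by a generating gate and the list of its inputs.

\begin{lemma}\label{machine}
Let $\Gamma$ have both steps and let $M$ be a linear-space alternating Turing machine. If $G(\Gamma)$ contains only conjunctions and constants, assume that $M$ has no universal states. From an input $x$ one can compute in polynomial time a $\Gamma$-system $(\Sigma_0,F_0)$ and a test $\theta_0=\test{W}{u\leq t}$ with $W\neq\varnothing$, such that:
\begin{itemize}
\item[{\rm (1)}] $|\Sigma_0|=O(|x|)$, the operators are unary, and their number depends only on $M$ and $\Gamma$;
\item[{\rm (2)}] if $M$ accepts $x$, then every strict $F_0$-closed domain has a member that fails $\theta_0$;
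\item[{\rm (3)}] otherwise, there is a strict $F_0$-closed domain that contains all singletons and whose members all pass $\theta_0$.
\end{itemize}
\end{lemma}
\begin{proof}
We may assume that $M$ has one accepting state $q_+$, that every other configuration has two successors indexed by $b\in\{0,1\}$, and that $M$ rejects by looping. Its tape is circular, has $N=O(|x|)$ cells with $N\geq2$, and is addressed relative to the head. A configuration is thus a pair $(q,\tau)$ with $\tau:\mathbb{Z}_N\to\Delta$, where $\Delta$ is the tape alphabet. Call $(q,\tau,b)$ \emph{good} if one of the following holds:
\begin{itemize}
\item[--] $q=q_+$;
\item[--] $q$ is universal and the $b$-th successor of $(q,\tau)$ is accepted;
\item[--] $q$ is existential and some successor of $(q,\tau)$ is accepted.
\end{itemize}
Acceptance is the least predicate such that $(q,\tau)$ is accepted whenever $(q,\tau,0)$ and $(q,\tau,1)$ are both good.

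\emph{States.} The set $\Sigma_0$ consists of the \emph{tape states} $\mathbb{Z}_N\times\Delta$, a state $z$, and, for each machine state $q$, states $c_{q,0}$, $c_{q,1}$, $d_q$ and at most four auxiliary states. If $M$ has no universal states, we identify $c_{q,0}$ with $c_{q,1}$. Put
\[
W_\tau=\{(j,\tau(j))\mid j\in\mathbb{Z}_N\},\qquad
\eta(q,\tau,b)=\test{W_\tau}{z\leq c_{q,b}},\qquad
\theta(q,\tau)=\test{W_\tau}{z\leq d_q}.
\]
We let $\theta_0$ be $\theta(q,\tau)$ for the initial configuration. Unless stated otherwise, the operators below copy $z$ and the tape states, and output $1$ on all other states.

\emph{Acceptance.} One operator is the constant $\Sigma_0\smallsetminus\{c_{q_+,0},c_{q_+,1}\}$. Its value fails every test $\eta(q_+,\tau,b)$.

\emph{Moves.} Suppose that the $b$-th transition of $q$ on the symbol $\sigma$ writes $\sigma'$, moves by $e\in\{-1,0,1\}$ and enters $q'$. The corresponding operator $f$ sets
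\[
(j,\lambda):=(j-e,\lambda)\ \text{ for } j\neq0,\qquad
(0,\sigma):=(-e,\sigma'),\qquad
(0,\lambda):=0\ \text{ for }\lambda\neq\sigma .
\]
It also sets $c_{q,b'}:=d_{q'}$, for $b'=b$ if $q$ is universal and for both $b'$ if $q$ is existential. For these $b'$, the set $f(Z)$ fails $\eta(q,\tau,b')$ iff $\tau(0)=\sigma$ and $Z$ fails $\theta(q',\tau')$, where $(q',\tau')$ is the $b$-th successor of $(q,\tau)$.

\emph{Choices.} For each $q$ we give a sequence of at most three operators, and for each $\tau$ a sequence of as many \emph{choice tests of $(q,\tau)$}, the last of which is $\theta(q,\tau)$. The first operator maps $Z$ to a set failing the first test iff $Z$ fails both $\eta(q,\tau,0)$ and $\eta(q,\tau,1)$. Each later operator is a step from one choice test to the next. By Lemma~\ref{minors}(1) and (2), one of the following cases applies.
\begin{itemize}
\item[--] $M$ has no universal states. Use the single operator $d_q:=c_{q,0}$.
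\item[--] Some type contains $x\vee y$. Use the single operator $d_q:=c_{q,0}\vee c_{q,1}$.
\item[--] Some type contains both $x$ and $\neg x$. The first operator sets two auxiliary states by $u_q:=\neg c_{q,0}$ and $t_q:=c_{q,1}$, and the first test is $\test{W_\tau\cup\{z\}}{u_q\leq t_q}$. Continue with one round that removes $w=z$ from the guard and writes its final pair on $(z,d_q)$. If the round has a step (A), that step writes on the other two auxiliary states. None of these operators depends on $\tau$.
\end{itemize}
This completes the construction, and (1) is clear.

For (2), we show by induction on acceptance that every strict $F_0$-closed domain has a member failing $\theta(q,\tau)$ whenever $(q,\tau)$ is accepted. For each $b$, the acceptance constant, or a move applied to a set given by the induction hypothesis, yields a member $Z_b$ that fails $\eta(q,\tau,b)$. The intersection $Z_0\cap Z_1$ fails both of these tests. Applying the choice operators of $q$ to it yields a member that fails $\theta(q,\tau)$.

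For (3), let $X_0$ consist of the sets that pass $\eta(q,\tau,b)$ for every triple that is not good, and pass all choice tests of every configuration that is not accepted. It is a strict domain, and it contains the singletons because $|W_\tau|\geq2$. The acceptance constant lies in $X_0$. Let $f$ be another operator and let $Z\in X_0$. Since the default output is $1$, the set $f(Z)$ can fail one of these tests only if $f$ explicitly assigns the second state of its pair. We check the three possibilities.
\begin{itemize}
\item[--] $f$ is a move and $f(Z)$ fails $\eta(q,\tau,b')$, where $(q,\tau,b')$ is not good. Then the successor $(q',\tau')$ used by $f$ is not accepted, and $Z$ fails $\theta(q',\tau')$.
\item[--] $f$ is the first choice operator of $q$ and $f(Z)$ fails the first choice test of $(q,\tau)$, which is not accepted. Then $Z$ fails both tests $\eta(q,\tau,b)$, and one of the two triples is not good.
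\item[--] $f$ is a later choice operator. Then $Z$ fails the preceding choice test of the same configuration.
\end{itemize}
Each case contradicts $Z\in X_0$, so $X_0$ is $F_0$-closed. If $M$ does not accept $x$, then $\theta_0$ is one of the tests defining $X_0$.
\end{proof}

\begin{theorem}\label{tri}
Let $\Gamma$ be a finite signature.
\begin{itemize}
\item[{\rm (1)}] If $\Gamma$ is tame, then \GPT{} solves $\Eq(\Gamma)$ in polynomial time.
\item[{\rm (2)}] If $\Gamma$ is wild and $G(\Gamma)$ contains only conjunctions and constants, then $\Eq(\Gamma)$ is \PSPACE-complete.
\item[{\rm (3)}] Otherwise $\Eq(\Gamma)$ is \EXPTIME-complete.
\end{itemize}
Hardness holds with $P=\{\Sigma\}$ and a fixed number of unary operators. In case {\rm (3)}, for a sufficiently large fixed number of unary operators, the deterministic time complexity is $2^{\Theta(n)}$.
\end{theorem}
\begin{proof}
Claim (1) follows from Theorem~\ref{levels} and (\ref{samepar}).

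\emph{Lower bounds.} A finite wild signature has both steps. Apply Lemma~\ref{machine} and then Lemma~\ref{compress}. The resulting system has $O(|x|)$ states, and the shell of $\{\varnothing,\Sigma\}$ separates $s$ from $s'$ iff $M$ accepts $x$. Deterministic linear space contains a \PSPACE-complete language. Alternating linear space equals $\mathrm{DTIME}(2^{O(|x|)})$~\cite{cks81}, which contains an \EXPTIME-complete language. By the time hierarchy theorem it also contains a language that is not decidable in time $O(2^{|x|})$. Hence, in case (3), there is $\varepsilon>0$ such that no algorithm runs in time $O(2^{\varepsilon n})$.

\emph{Upper bound in (3).} Compute the shell by closing $\pad(P)$ under $F$ and intersection. This takes exponential time, and time $2^{O(n)}$ for a fixed number of unary operators.

\emph{Upper bound in (2).} Call an operator of positive arity \emph{conjunctive} if its type is not antitone. Such an operator satisfies $f(\vec Z)=\bigcap_if_i(Z_i)$, where the \emph{slice} $f_i$ is obtained by fixing all other arguments to $\Sigma$. Each slice preserves intersections of nonempty families.

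Let $\cG$ be a family that contains $\Sigma$, and let $X_\cG$ be the least domain that contains $\cG$ and is closed under the conjunctive operators. Its members are the intersections of sets obtained from members of $\cG$ by sequences of slices. Thus $t\notin\mu_{X_\cG}(Y)$ iff one of these sets contains $Y$ and avoids $t$. We can guess the sequence one slice at a time, storing only the current set. By Savitch's theorem, $\mu_{X_\cG}$ is computable in space polynomial in the input and in $|\cG|$.

Start with $\cG$ consisting of $\Sigma$, the complements of the blocks of $P$, and the values of the nullary operators. Let $j$ bound the widths. As long as $f(\mu_{X_\cG}\vec Y)\notin\cG$ for some antitone $f\in F$ and some $\vec Y$ with $|\vec Y|\leq j$, add this set to $\cG$. Every added set belongs to the shell. As $\cG$ grows, $\mu_{X_\cG}\vec Y$ decreases, so $f(\mu_{X_\cG}\vec Y)$ increases. Each of the polynomially many pairs $(f,\vec Y)$ therefore adds at most $n+1$ sets. At the end, (\ref{anti}) shows that $X_\cG$ is closed under the antitone operators, so it equals the shell. Two states are equivalent iff their singletons have the same closure in $X_\cG$.
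\end{proof}

\section{Applications}

\subsection{Languages with Bounded Counting}

On a labelled transition system, consider the language
\[
\varphi::=p\mid\varphi_1\wedge\varphi_2\mid\langle a\rangle\varphi\mid\neg\langle a\rangle\varphi\mid\langle a\rangle^{<j}\varphi\qquad(1\leq j\leq k),
\]
where $\langle a\rangle^{<j}\varphi$ says that fewer than $j$ of the $a$-successors satisfy $\varphi$. The coordinates of the first two modalities are signed disjunctions, and the third modality is antitone of width at most $j$. By Theorem~\ref{levels}, for fixed $k$, \GPT{} on $\cH_k$ computes the induced equivalence in polynomial time, whatever the branching degree. If the modality $\langle a\rangle\varphi$ is replaced by ``an odd number of $a$-successors satisfy $\varphi$'', the same holds on $\cE_{k+1}$. In contrast, the signature with one type generated by $x\vee y$ and one generated by $x\oplus y$ is \EXPTIME-complete, although each of its types is tame on its own.

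\subsection{Deciding Exactness}

The condition of Theorem~\ref{exact}(2) refers to the shell itself. It cannot be replaced by an efficiently checkable one.

\begin{corollary}\label{meta}
Let $\Gamma$ be finite and wild. Deciding whether \GPT{} on $\Part$ is exact on a given $\Gamma$-system and input partition is \PSPACE-complete in case {\rm (2)} of Theorem~\ref{tri}, and \EXPTIME-complete in case {\rm (3)}.
\end{corollary}
\begin{proof}
For the upper bound, compute the partition induced by the shell. Then check in polynomial space whether its unions of blocks are closed under $F$.

For the lower bound, take the system built in the proof of Theorem~\ref{tri}, with input $\{\Sigma\}$. The only tests of Lemma~\ref{compress} with empty guard are the last two, say $\test{\varnothing}{u\leq t}$ and $\test{\varnothing}{s=s'}$. Add constant operators for $\{s,s'\}$ and for every singleton $\{v\}$ with $v\notin\{u,s,s'\}$. The shell now separates every pair of states, except possibly $s$ and $s'$. If $M$ accepts, it separates these too, so $\rho$ maps it to $\wp(\Sigma)$ and \GPT{} is exact.

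If $M$ does not accept, let $X_0$ be the domain of Lemma~\ref{machine}(3). All the new constants lie in $\widehat X_0$, so the shell does not separate $s$ from $s'$. The output of \GPT{} is closed under unions and contains the singletons of $\Sigma_0$. Hence it has a member that fails $\theta_0$, and it separates $s$ from $s'$ by Lemma~\ref{compress}(2). So \GPT{} is not exact.
\end{proof}

\subsection{Adding $\AX$ to the Language of Simulation}

The language with conjunction and $\EX$ induces simulation equivalence and is treated in~\cite{rt08}. Adding $\AX$ makes the problem intractable, even on a single transition relation.

\begin{corollary}\label{kripke}
Deciding whether two states of a Kripke structure satisfy the same formulae of
\[
\varphi::=p\mid\varphi_1\wedge\varphi_2\mid\EX\varphi\mid\AX\varphi
\]
is \EXPTIME-complete.
\end{corollary}
\begin{proof}
Membership follows by computing all definable sets. For hardness, take the signature with one type generated by $x\vee y$ and one generated by $x\wedge y$. Let $(\Sigma,F)$ be a system from the proof of Theorem~\ref{tri}, and let $X=\sS_F(\{\varnothing,\Sigma\})$. Assign each operator to one of its types. The operator performing the steps (B) has the $\wedge$-type.

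The Kripke structure has two layers, $U=\Sigma\cup\{\bot,\top\}$ and $L=(U\times F)\cup\{*\}$. Every $u\in U$ has transitions to $*$ and to all the states $(u,f)$. We also have $*\to\top$, $(\bot,f)\to\bot$ and $(\top,f)\to\top$. For $v\in\Sigma$, the state $(v,f)$ has transitions to the states read by the coordinate of $f$ at $v$, and in addition:
\begin{itemize}
\item[--] if $f$ has the $\vee$-type, to $\bot$, and also to $\top$ when the coordinate is the constant $1$;
\item[--] if $f$ has the $\wedge$-type, to $\top$, and also to $\bot$ when the coordinate is the constant $0$.
\end{itemize}
The atoms denote $\{\top\}$ and the sets $U\times\{f\}$. The \emph{$f$-section} of a set $S$ is $\{u\in U\mid(u,f)\in S\}$. For $Z\subseteq\Sigma$, the $f$-sections of $\EX(Z\cup\{\top\})$ and $\AX(Z\cup\{\top\})$ are, respectively,
\[
f(Z)\cup\{\top\}\text{ and }\{\top\}\quad\text{for the $\vee$-type},\qquad
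\Sigma\cup\{\top\}\text{ and }f(Z)\cup\{\top\}\quad\text{for the $\wedge$-type}.
\]
The formula $\EX(p_f\wedge\psi)$, where $p_f$ denotes $U\times\{f\}$, defines the $f$-section of $\psi$. Consequently $Z\cup\{\top\}$ is definable for every $Z\in X$.

Conversely, let $D=\{\varnothing,U\}\cup\{Z\cup\{\top\}\mid Z\in X\}$. We claim that for every definable set $S$, the set $S\cap U$ and all sections of $S$ lie in $D$, and that $S$ contains $*$ or has at most one nonempty section. This holds for atoms and is preserved by conjunction. For $\EX S$ and $\AX S$, the conditions on $L$ follow from the display above, and are trivial if $S\cap U$ is $\varnothing$ or $U$. On $U$, the set $\EX S$ is $U$ or a section of $S$, while $\AX S$ is empty or the intersection of the sections. This proves the claim. So two states of $\Sigma$ satisfy the same formulae iff $X$ does not separate them.
\end{proof}

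\section{Related Work}

\GPT{} and conditions (i) and (ii) are due to Ranzato and Tapparo~\cite{rt08}, building on their account of strong preservation~\cite{rt07} and on the theory of complete abstractions~\cite{cc79,grs00}. Part (1) of Theorem~\ref{exact} is an instance of chaotic iteration for closure operators; see Apt~\cite{apt99}. The gap between stepwise completeness and completeness at a fixpoint is well known. Bonchi et al.~\cite{bggp18} relate it to up-to techniques and introduce a local form of completeness, and part (2) of Theorem~\ref{exact} is a condition of that kind. Later work on the disjunctive instance of \GPT{} produced faster simulation algorithms~\cite{rt10,cece17}. It concerns one language and does not address the scope of the scheme.

Desharnais, Edalat and Panangaden~\cite{dep02} showed that probabilistic bisimulation is characterized by a logic without negation. Wi{\ss}mann, Milius and Schr\"oder~\cite{wms22} prove such a result for zippable cancellative functors. The exactness of $\Part$ for affine gates is the same phenomenon over $\mathbb{F}_2$. Our use of the degree on the higher levels $\cE_k$ follows the idea of bounded-degree polynomial invariants for affine programs, as in M\"uller-Olm and Seidl~\cite{ms04}.

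Relations between a set of states and a single state were used by Kurtonina and de Rijke~\cite{kr99} to characterize logics without disjunction. Hardness is known for particular problems of this form. Examples are the intersection of automata~\cite{kozen77}, trace equivalence~\cite{ks90}, simulation for products of systems~\cite{hkv02}, and separation of examples in the description logic $\mathcal{EL}$~\cite{fjlpw19}. Closest to Corollary~\ref{kripke} is the theorem of Jung et al.~\cite{jpwz19} that indistinguishability in Horn modal logic is \EXPTIME-complete. The encoding of a tape by one state per cell in Lemma~\ref{machine} comes from this line of work. The rounds of Lemma~\ref{compress} are what allow us to carry it over to every finite wild signature.

Classifying a problem by the Boolean functions it may use goes back to Schaefer~\cite{sch78}, and the restrictions in Lemma~\ref{minors} are standard in that area. For modal logics, such classifications have been obtained for satisfiability and related tasks, with the propositional connectives as the parameter~\cite{hss10,bcgm26}. Here the parameter is the modalities, and the problem is the equivalence of states. We know of no earlier classification of this problem or of the abstractions on which \GPT{} is exact.

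\section{Conclusion and Future Work}

We gave a necessary and sufficient condition for the exactness of \GPT, and decided it for every signature on every level of two hierarchies that extend partitions and disjunctive domains. A signature that is not handled by some level is not handled by any abstraction of subexponential height that contains the partitions. If it is finite, it has no polynomial-time algorithm at all unless $\mathrm{P}=\PSPACE$.

Theorem~\ref{exact} and the polynomial algorithms apply to individual systems. The lower bounds concern whole signatures, in which different operators may read different states and gates may read constants. They do not classify families of modalities that are required to share one transition relation, for which Corollary~\ref{kripke} settles a single case. Such sharing can lower the complexity: counting modalities on a common relation are a known example~\cite{wms22}. We leave open whether the dichotomy extends to such families, and to types that are not closed under substitution of constants.

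\end{document}
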